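\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}
\usepackage{parskip}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\U}{\mathcal{U}}

\title{Monotonic single-winner elections with four or more candidates are Borda}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Maskin \cite{maskin} relaxed Arrow's IIA condition by letting the result between two candidates depend on how many places separate them on each ballot. Gendler \cite{gendler2} showed that with four or more candidates this singles out the Borda rule among anonymous, neutral, Paretian ways of producing a transitive ranking. For rules which only name a winner, the counterpart of Arrow's theorem is the Muller--Satterthwaite theorem \cite{ms}, in which monotonicity takes the place of IIA. We relax monotonicity in the same way: a winner must remain a winner if its lead over each rival, counted in places, shrinks on no ballot.

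We prove that with four or more candidates, every anonymous, neutral, positively responsive rule with this property is Borda. No social ranking and no independence condition is assumed. The result is exact for a continuum of voters. For a finite electorate it holds up to a number of Borda points which does not depend on the number of voters, and this error cannot be removed. With five or more candidates we also drop neutrality: given modified independence and no veto power, the only rules are Borda rules with handicaps. Both theorems allow several classes of voters, which then receive weights.
\end{abstract}

\section{Introduction}

Our setting is that of Gendler \cite{gendler2}, except that an election returns winners rather than a ranking. The set of candidates is $C$, and $|C|=k\geq 4$ unless we say otherwise. A ballot is a bijection $r:C\to\{0,\dots,k-1\}$, with larger values being better, and $\R$ is the set of ballots. A ballot written as a list starts with its best candidate. The \emph{gap} of $x$ over $y$ is
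\[
\pi_{xy}(r)=r(x)-r(y).
\]

The voters are divided into classes $V_1,\dots,V_m$. Either every class is finite, in which case we put $\theta=1/\min_j|V_j|$, or every class is an atomless probability space, in which case we put $\theta=0$. Voters in the same class are treated anonymously, so $m=1$ is ordinary anonymity. An election is therefore recorded by the share $\mu_j(r)$ of each class $j$ casting each ballot $r$. This is a point of
\[
X=\Big\{\mu\in(\mathbb{R}_{\geq0}^{\R})^m : \sum_r\mu_j(r)=1\text{ for all }j\Big\},
\]
which we give the $\ell^1$ distance. The domain is unrestricted. In the infinite case every point of $X$ is an election; in the finite case the elections are the points for which every $|V_j|\mu_j(r)$ is an integer. Every point of $X$ is within $mk!\theta$ of an election. The \emph{support} of $\mu$ is the set of $(j,r)$ with $\mu_j(r)>0$, and $\mu$ is \emph{interior} if its support contains every $(j,r)$.

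An \emph{election rule} $F$ assigns to each election $\alpha$ a non-empty set $F(\alpha)\subseteq C$ of winners.

The theorems of Arrow \cite{arrow}, Maskin \cite{maskin} and Gendler \cite{gendler2} concern Social Welfare Functions (SWFs), which compare every pair of candidates in every election. An independence condition carries each comparison from one election to another, and transitivity chains the comparisons together. An election rule makes no comparison between two losers, so neither step is available. Our aim is to show that the Borda rule is forced all the same.

\section{Conditions on election rules}\label{section:conditions}

We write $r\leq_x r'$, and call $r'$ an \emph{$x$-improvement} of $r$, if $\pi_{xy}(r')\geq\pi_{xy}(r)$ for all $y\neq x$. Equivalently, no candidate moves up further than $x$ does. The following are $x$-improvements:
\begin{itemize}
\item moving $x$ up, keeping the order of the other candidates;
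\item moving a candidate who is above $x$ to the bottom;
\item replacing a ballot with $x$ last by any ballot with $x$ first.
\end{itemize}
An $x$-improvement which does not move $x$ does not change the ballot. A point of $X$ is an $x$-improvement of another if it is reached by some voters making $x$-improvements to their ballots.

\begin{defn}[Modified Monotonicity - MM]
$F$ satisfies MM if, whenever $x\in F(\alpha)$ and $\beta$ is an $x$-improvement of $\alpha$, we have $x\in F(\beta)$.
\end{defn}

Maskin monotonicity \cite{maskin99} asks for the same conclusion whenever $x$ stays above every candidate that it was above before. By \cite{ms}, on a finite electorate it is met by no single-valued rule onto three or more candidates other than a dictatorship. MM is weaker, since it allows a candidate to be hurt when a voter's preference for it becomes less intense. It is an ordinal version of the ``positive association of differences'' used by Roberts \cite{roberts} for real-valued valuations.

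The next condition keeps ties rare. For a rule which always names one winner it follows from MM.

\begin{defn}[Positive Responsiveness - PR]
$F$ satisfies PR if, whenever $x\in F(\alpha)$ and $\beta$ is reached by a positive share of voters each moving $x$ up one place, we have $F(\beta)=\{x\}$.
\end{defn}

\begin{defn}[Neutrality - N]
$F$ satisfies N if permuting the candidates on all ballots permutes the winners in the same way.
\end{defn}

Neutrality generally forces ties, so we also use a much weaker condition which suits single-valued rules. The \emph{uniform point} of $X$ has $\mu_j(r)=1/k!$ for all $j$ and $r$.

\begin{defn}[Balance - B]
$F$ satisfies B with constant $\lambda$ if, for every $\delta>0$, every candidate wins some election within $\lambda\theta+\delta$ of the uniform point.
\end{defn}

N implies B with $\lambda=mk!$, as we see by permuting the candidates in an election nearest to the uniform point. These conditions suffice for our first theorem. The second assumes no even-handedness between candidates, and uses instead the following two.

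\begin{defn}[No Veto Power - NVP]
$F$ satisfies NVP with constant $\varepsilon>0$ if $F(\alpha)=\{x\}$ whenever a share at least $1-\varepsilon$ of every class ranks $x$ first.
\end{defn}

\begin{defn}[Modified IIA for winners - MIIA]
$F$ satisfies MIIA if, whenever $x\in F(\alpha)$, $y\notin F(\alpha)$ and $\beta$ is reached without changing any voter's gap $\pi_{xy}$, we have $y\notin F(\beta)$.
\end{defn}

NVP is a large-electorate form of the condition in \cite{maskin99}. MIIA applies Maskin's modification to the independence condition for choice rules of Hansson \cite{hansson} and Denicol\`o \cite{denicolo}.

If a SWF satisfies modified IIA and positive responsiveness in the sense of \cite{gendler2}, then the rule which elects its top-ranked candidates satisfies MM and MIIA. It satisfies our PR if raising a candidate also breaks ties, as is required in \cite{maskin}.

\begin{defn}[Borda scores]
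Let $B^j_x(\mu)=\sum_r\mu_j(r)\,r(x)$. Given weights $w_j\geq0$ with sum $1$ and real handicaps $h_x$, the \emph{affine Borda score} is
\[
s_x(\mu)=\sum_j w_jB^j_x(\mu)+h_x .
\]
It is a \emph{weighted Borda score} if $h=0$. The \emph{deficit} of $y$ at $\mu$ is $\max_x s_x(\mu)-s_y(\mu)$, and the candidates with deficit zero are the \emph{leaders}.
\end{defn}

If the weights are positive, the rule electing the leaders satisfies MM, PR and MIIA. It satisfies N if $h=0$, and NVP for small $\varepsilon$ if all $|h_x-h_y|<1$.

\section{Tools for comparing ballots}\label{section:tools}

An \emph{$xy$-lift} is a change of ballot which is both an $x$-improvement and a $y$-improvement. It preserves $\pi_{xy}$. The basic example is to \emph{slide} $x$ and $y$ up by the same number of places, keeping the order of the other candidates; none of the others then moves up. A ballot is \emph{$xy$-extreme} if $|\pi_{xy}|=k-1$. Every ballot is extreme for exactly one pair. When $x$ and $y$ are under discussion, any other candidate is a \emph{third} candidate.

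\begin{lem}\label{connected}
Let $x,y,z$ be distinct.
\begin{enumerate}[(a)]
\item Two ballots with the same gap $\pi_{xy}$ which are not $xy$-extreme are joined by a chain of $xy$-lifts and their reverses.
\item Any two ballots are joined by a chain of $xy$-lifts, $xz$-lifts and their reverses.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Say $x$ is above $y$. By sliding, only the order $z_1,\dots,z_{k-2}$ of the third candidates matters. Slide so that $x$ is second and $z_1$ is first. Moving $z_1$ to the bottom is a lift, and it rotates this order. Sliding up one place and then exchanging $z_1$ with $z_2$ is also a lift, because $z_2$ ends exactly one place higher than it began. The rotation and the exchange generate all orders.

(b) By (a), it suffices to reach a ballot with $\pi_{xy}=1$. If the ballot is $xy$-extreme, apply (a) to the pair $x,z$ to put $y$ next to $x$. Now the ballot is not $xy$-extreme, and we apply (a) to $x,y$ to put $z$ next to $x$. If $z$ is just above $x$, pass to $zxy\dots$, keeping $\pi_{xz}$. If $z$ is just below $x$, pass to $xzy\dots$, keeping $\pi_{xz}$. As $k\geq4$ this is not $xy$-extreme, so we may pass to $zxqy\dots$ for a fourth candidate $q$, keeping $\pi_{xy}=2$. This is the previous case.
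\end{proof}

\begin{lem}\label{closedsets}
A non-empty proper subset of $\R$ is closed upwards under $\leq_x$ for at most one $x$, and closed downwards under $\leq_x$ for at most one $x$.
\end{lem}

\begin{proof}
Suppose a non-empty set is closed upwards under $\leq_x$ and $\leq_y$, with $x\neq y$. It contains a ballot with $y$ first. Moving $y$ from the top to the bottom is an $x$-improvement, so the set contains a ballot with $y$ last. It then contains all ballots with $y$ first, hence all with $y$ last, hence all ballots. For the second statement, take complements.
\end{proof}

We next identify the systems of points which are compatible with lifts.

\begin{lem}\label{linear}
Let $T\subseteq C$ with $|T|\geq4$, and let $\sigma_x:\R\to\mathbb{R}$ for $x\in T$ be such that each $\sigma_x-\sigma_y$ is unchanged by $xy$-lifts. Let $a_{xy}$ be the value of $\sigma_x-\sigma_y$ when $\pi_{xy}=1$, and let $b_{xy}=(a_{xy}+a_{yx})/2$.
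\begin{enumerate}[(a)]
\item If $k\geq5$ then all the $b_{xy}$ are equal.
\item If $|b_{xy}-w|\leq\delta$ for the three pairs in some triple of $T$, then there are constants $h_x$ with $|\sigma_x-\sigma_y-w\pi_{xy}-h_x+h_y|\leq k\delta$ for all $x\neq y$ in $T$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{connected}(a), on ballots which are not $xy$-extreme $\sigma_x-\sigma_y$ depends only on $\pi_{xy}$. Take distinct $x,y,z,q\in T$. Comparing $xyz\dots$ with $xqz\dots$ gives
\begin{equation}\label{eq:gaptwo}
a_{xy}+a_{yz}=a_{xq}+a_{qz}.
\end{equation}
The same identity holds with all pairs of indices reversed, so it holds for $b$ and for $c=a-b$.

For the antisymmetric part $c$, it says that $c_{xy}+c_{yz}+c_{zx}$ is unchanged when one entry of $(x,y,z)$ is replaced by a fourth candidate. The replacements $(x,y,z)\to(q,y,z)\to(q,x,z)\to(y,x,z)$ reverse the sign of this sum, so it is zero. Hence $c_{xy}=h_x-h_y$ for some $h$.

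For $b$, adding $b_{xy}+b_{yz}=b_{xq}+b_{qz}$ to $b_{yx}+b_{xq}=b_{yz}+b_{zq}$ gives $b_{xy}=b_{zq}$. If $k\geq5$ we may also compare $xyzq\dots$ with $xzyq\dots$, and likewise with the four candidates in reverse order. This gives $b_{xy}+b_{zq}=b_{xz}+b_{yq}$, so $b_{xy}=b_{xz}$, proving (a).

For $k=4$, every pair lies in a given triple or is disjoint from a pair in it. So in (b) we have $|b_{xy}-w|\leq\delta$ for all pairs, whatever $k$ is. We claim that the error in (b) is at most $|\pi_{xy}|\delta$. This holds when $|\pi_{xy}|=1$. For larger gaps we may assume that some $z\in T$ lies between $x$ and $y$: this is automatic on extreme ballots, and can be arranged on the others by Lemma \ref{connected}(a). The claim follows by induction on the gap.
\end{proof}

Finally we describe improvements geometrically. Let $E$ be the vector space spanned by differences of points of $X$, and let $e_{j,r}$ be the coordinate vectors. Let $K_x\subseteq E$ be the cone generated by the $e_{j,r'}-e_{j,r}$ with $r\leq_x r'$, and let $L_{xy}$ be the span of those for which $r\to r'$ is an $xy$-lift. Put $K_{xy}=K_x-K_y$, so that $L_{xy}\subseteq K_{xy}=-K_{yx}$. We also put
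\[
u_x=\frac1{k!}\sum_j\Big(\sum_{r:\ x\text{ first}}e_{j,r}-\sum_{r:\ x\text{ last}}e_{j,r}\Big),
\qquad u(t)=\sum_x t_xu_x\quad(t\in\mathbb{R}^C).
\]
Adding $u_x$ increases every $B^j_x-B^j_y$ with $y\neq x$ by $1$.

\begin{lem}\label{cones}
Let $x,y,z$ be distinct.
\begin{enumerate}[(a)]
\item If $\alpha,\beta$ are elections and $\beta-\alpha\in K_x$, then $\beta$ is an $x$-improvement of $\alpha$.
\item $u_x$ is in the interior of $K_x$ in $E$.
\item $u(t)\in(t_x-t_y)u_x+L_{xy}$.
\item $L_{xy}+L_{xz}=E$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) In each class, $\beta_j-\alpha_j$ is the net effect of a flow along $\leq_x$. In the finite case the flow can be taken in whole voters, by integrality of flows. Decompose it into paths from ballots whose share falls to ballots whose share rises, and use the transitivity of $\leq_x$.

(b) Clearly $u_x\in K_x$. A linear functional which is non-negative on $K_x$ is given by functions $g_j$ on $\R$ which weakly increase along $\leq_x$. If it vanishes at $u_x$, then each $g_j$ takes a single value on the ballots with $x$ first or last. Every ballot lies between two of these, so each $g_j$ is constant and the functional vanishes on $E$.

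(c) Moving a third candidate $z$ from the top to the bottom is an $xy$-lift, so $u_z\in L_{xy}$. The vectors $u_p$ for $p\in C$ sum to zero, so also $u_x+u_y\in L_{xy}$.

(d) This follows from Lemma \ref{connected}(b).
\end{proof}

\section{Summary of results}

Our main theorem is the following.

\begin{thm}\label{main}
Let $k\geq4$ and let $F$ satisfy MM, PR and N. Then there is a weighted Borda score for which every winner of every election has deficit at most $\kappa\theta$, where $\kappa$ depends only on $k$ and $m$.

If $k\geq5$ then N may be replaced by B, with $\kappa$ depending also on $\lambda$.
\end{thm}

\begin{cor}\label{anonymous}
Let $k\geq4$ and let $F$ be anonymous and satisfy MM, PR and N. With a continuum of voters, $F$ elects only Borda winners. With any finite number of voters, the Borda total of every winner is within $\kappa(k)$ points of the highest total.
\end{cor}

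The second theorem removes all symmetry between the candidates.

\begin{thm}\label{affine}
Let $k\geq5$ and let $F$ satisfy MM, PR, MIIA and NVP. Then there is an affine Borda score for which every winner of every election has deficit at most $\kappa\theta$, where $\kappa$ depends only on $k$, $m$ and $\varepsilon$.
\end{thm}

Neither theorem assumes continuity or measurability of $F$. The constants come from a compactness argument and are not explicit.

The closest earlier results are those of Maskin \cite{maskin} and Gendler \cite{gendler2}, and the extension of Maskin's theorem to finite electorates by Barokas and Nitzan \cite{bn}, all of which rest on modified IIA. For anonymous neutral SWFs with that property, Gendler's finite result is exact. Young's characterisation of the Borda winners \cite{young} compares different electorates, whereas our electorate is fixed. The conclusion of Theorem \ref{affine} has the form of Roberts' theorem on affine maximisers \cite{roberts}, and that of Theorem \ref{main} has the form of its neutral version due to Mishra and Sen \cite{mishrasen}. Those theorems need domains on which the value of each alternative can be varied separately, which is impossible on a ranked ballot.

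We prove the two theorems together, for finite and infinite electorates at once. In section \ref{section:local} we show that the rule is linear near any interior point where three candidates can win. In section \ref{section:interior} we find the Borda score at a point where all candidates can win, and extend it across the interior of $X$. Section \ref{section:boundary} treats the boundary. In section \ref{section:examples} we show that the error term, the bounds on $k$, and the MIIA condition in Theorem \ref{affine} are all needed.

\section{Elections close to a three-way tie}\label{section:local}

Suppose that one of the theorems fails for finite electorates. Then there are rules $F_n$ satisfying its hypotheses, with the same $k$, $m$ and $\lambda$ or $\varepsilon$, such that the conclusion fails for $F_n$ with $\kappa=n$. Weighted Borda deficits are at most $k-1$, so the corresponding values $\theta_n$ tend to $0$. For an infinite electorate we instead take $F_n=F$ and $\theta_n=1/n$, and we use ``a voter'' to mean a positive share, at most $\theta_n$, of one class, all casting the same ballot.

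In both cases it is enough to find, along a subsequence, scores $s^n$ of the required form and with bounded handicaps such that
\begin{equation}\label{eq:goal}
\text{every winner under }F_n\text{ has }s^n\text{-deficit }O(\theta_n).
\end{equation}
In the finite case this is a contradiction, and in the infinite case a limit of the $s^n$ is the score we want.

Until the end of section \ref{section:boundary} we write $\theta$ for $\theta_n$, and all statements are for large $n$. Implied constants and neighbourhoods may depend on the sequence and on the point under consideration, but not on $n$.

Every candidate wins some election, by B or NVP. Passing to a subsequence, we may assume that the closure of $\{\alpha:x\in F_n(\alpha)\}$ converges in the Hausdorff metric to a closed set $W_x$, for each $x$. These sets cover $X$. Let
\[
T(\mu)=\{x:\mu\in W_x\}.
\]
Each $x\in T(\mu)$ wins at some elections $\alpha_n\to\mu$, and on a neighbourhood of $\mu$ all winners lie in $T(\mu)$. If we alter $\mu$ by having given shares of voters change their ballots, then we can alter any elections $\alpha_n\to\mu$ in the same way, up to rounding, and the results converge to the altered point. In particular $W_x$ is closed under $x$-improvements.

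Our first lemma recovers a local substitute for independence.

\begin{lem}\label{separation}
Let $\mu$ be interior. There are $\rho,c>0$ with the following property. If $\alpha,\beta$ are elections within $\rho$ of $\mu$, with $x\in F_n(\alpha)$, $y\in F_n(\beta)$ and $x\neq y$, then $\beta-\alpha\notin c\theta u_x+K_{xy}$.
\end{lem}

\begin{proof}
Suppose that $\beta-\alpha-c\theta u_x=v-v'$ with $v\in K_x$ and $v'\in K_y$. By using linearly independent generators of $K_{xy}$, we can bound $\|v\|$ and $\|v'\|$ by a fixed multiple of the norm of the left side. So for any constant $c'$, if $\rho$ is small and $n$ is large, the point
\[
\beta+v'+c'\theta u_y=\alpha+v+c\theta u_x+c'\theta u_y
\]
lies in $X$, at a distance from the boundary which is bounded below. Let $\gamma$ be a nearest election, and let $\gamma'$ be reached from $\gamma$ by one voter moving $x$ down one place.

Both are within $(mk!+2)\theta$ of the displayed point. By Lemma \ref{cones}(b) we can choose $c'$ so large that $\gamma-\beta\in K_y$, and then $c$ so large that $\gamma'-\alpha\in K_x$. Now Lemma \ref{cones}(a) and MM give $y\in F_n(\gamma)$ and $x\in F_n(\gamma')$. This contradicts PR.
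\end{proof}

\begin{defn}[Local scores]
A \emph{local score} at an interior point $\mu$ is a family of affine functions $\ell_x=\ell^n_x$ on $X$, for $x\in T(\mu)$, with coefficients bounded in $n$, such that:
\begin{enumerate}[(i)]
\item $\ell_x-\ell_y$ is constant along $L_{xy}$ and has slope $1$ along $u_x$, for $x\neq y$;
\item on a neighbourhood of $\mu$, every winner $x$ has $\ell_x\geq\ell_y-O(\theta)$ for all $y\in T(\mu)$.
\end{enumerate}
\end{defn}

By Lemma \ref{cones}(c), adding $u(t)$ increases $\ell_x-\ell_y$ by $t_x-t_y$. Since every member of $T(\mu)$ wins at elections tending to $\mu$, we also have
\begin{equation}\label{eq:tie}
(\ell_x-\ell_y)(\mu)\to0\qquad\text{for }x,y\in T(\mu).
\end{equation}

\begin{lem}\label{local}
If $\mu$ is interior and $|T(\mu)|\geq3$, then there is a local score at $\mu$. It can be chosen so that $\ell_x-\ell_y$ has slope at least $-O(\theta)$ along each generator of $K_x$.
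\end{lem}

\begin{proof}
As in proofs of Roberts' theorem \cite{roberts,lmn}, we define a threshold for each pair and show that the thresholds sum to zero around cycles. Let $T=T(\mu)$ and take $\rho,c$ from Lemma \ref{separation}. For distinct $x,y\in T$ and $\nu\in\mu+E$, define
\[
\varphi_{xy}(\nu)=\sup\{t:\ \nu-tu_x\in\alpha+K_{xy}\text{ for some }\alpha\text{ with }\|\alpha-\mu\|\leq\rho,\ x\in F_n(\alpha)\}.
\]
The set is non-empty by Lemma \ref{cones}(b). If $\nu-tu_x\in\alpha+K_{xy}$ and $\nu-t'u_y\in\beta+K_{yx}$, then $\beta-\alpha\in(t+t')u_x+K_{xy}$. So Lemma \ref{separation} gives
\begin{equation}\label{eq:upper}
\varphi_{xy}+\varphi_{yx}\leq c\theta,
\end{equation}
and these functions are finite.

From the definition, $\varphi_{xy}$ weakly increases along $K_{xy}$, is constant along $L_{xy}$, and increases by $t_x-t_y$ when $u(t)$ is added. It is therefore Lipschitz, uniformly in $n$, by Lemma \ref{cones}(b). It is non-negative at each election within $\rho$ of $\mu$ which $x$ wins. Together with (\ref{eq:upper}) this gives $\varphi_{xy}(\mu)\to0$.

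Choose $\delta>0$ so that $\|u(t)\|\leq\rho/4$ whenever all $|t_x|\leq\delta$. Choose a ball about $\mu$, of radius at most $\rho/4$, on which all $|\varphi_{xy}|\leq\delta/10$. We may assume that the ball of radius $\rho$ lies in $X$. Take $\nu$ in the smaller ball and a cycle of two or three members of $T$, and let $A$ be the average of $\varphi_{xy}(\nu)$ over the edges $xy$ of the cycle.

We can choose $t$ on the cycle, with all $|t_x|\leq2\delta/5$, so that $\varphi_{xy}(\nu+u(t))=A$ for every edge. Put $t_z=-\delta$ off the cycle. A winner $x$ at an election nearest to $\nu+u(t)$ lies in $T$, provided $\rho$ was taken small, and has $\varphi_{xy}(\nu+u(t))\geq-O(\theta)$ for all other $y\in T$. So $x$ is on the cycle, and $A\geq-O(\theta)$. Applying this to both orientations and using (\ref{eq:upper}), we find that on the smaller ball
\begin{equation}\label{eq:cycle}
\varphi_{xy}+\varphi_{yx}=O(\theta),\qquad\varphi_{xy}+\varphi_{yz}+\varphi_{zx}=O(\theta).
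\end{equation}

Write $\Delta_v\varphi(\nu)=\varphi(\nu+v)-\varphi(\nu)$, and take distinct $x,y,z\in T$. By Lemma \ref{cones}(d), small vectors $v,v'\in E$ are congruent modulo $L_{xy}$ to small vectors $v_1\in L_{yz}$ and $v_2\in L_{zx}$ respectively. Since $\Delta_{v_1}\varphi_{yz}=0$ and $\Delta_{v_2}\varphi_{zx}=0$, equation (\ref{eq:cycle}) gives
\[
\Delta_v\Delta_{v'}\varphi_{xy}(\mu)=\Delta_{v_1}\Delta_{v_2}\varphi_{xy}(\mu)=O(\theta).
\]
So $g(v)=\varphi_{xy}(\mu+v)-\varphi_{xy}(\mu)$ satisfies $g(v+v')=g(v)+g(v')+O(\theta)$ near $0$.

Such a function is close to a linear one, by a local version of the argument of Hyers \cite{hyers}. Fix a basis of short vectors, and subtract from $g$ the linear function which agrees with it on that basis. For a basis vector $v$ let $M=\sup_{0\leq t\leq1}|g(tv)|$. For $t\leq1/2$, doubling gives $|g(tv)|\leq M/2+O(\theta)$. For $t\geq1/2$ the same bound follows from $g(tv)=-g((1-t)v)+O(\theta)$. Hence $M=O(\theta)$, and approximate additivity gives $g=O(\theta)$ on a neighbourhood of $0$.

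Thus near $\mu$ each $\varphi_{xy}$ is within $O(\theta)$ of an affine function $\ell_{xy}$ with bounded coefficients. Up to errors $O(\theta)$, these coefficients satisfy the linear equations which say that $\ell_{xy}+\ell_{yx}=0$, that $\ell_{xy}+\ell_{yz}+\ell_{zx}=0$, and that $\ell_{xy}$ is constant along $L_{xy}$ with slope $1$ along $u_x$. This system does not depend on $n$, and has the solution $B^1_x-B^1_y$. So a change of $O(\theta)$ makes the equations exact. Then $\ell_{xy}=\ell_x-\ell_y$ for a family satisfying (i). Property (ii) and the bound on slopes are inherited from the $\varphi_{xy}$.
\end{proof}

\begin{lem}\label{unique}
If $\ell$ and $\ell'$ are local scores at $\mu$, then $\ell_x-\ell_y=\ell'_x-\ell'_y+O(\theta)$ throughout $X$, for all $x,y\in T(\mu)$.
\end{lem}

\begin{proof}
Fix a small $\delta>0$. By (\ref{eq:tie}) there is a ball about $\mu$ on which all differences within each family are at most $\delta/10$. For $\nu$ in this ball, put $t_y=0$ and $t_z=-\delta$ for all third candidates $z$. Choose $t_x$ so that $\ell_x-\ell_y$ and $\ell'_x-\ell'_y$ take opposite values $D$ and $-D$ at $\nu+u(t)$; then $|t_x|\leq\delta/10$.

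At a nearest election the winners lie in $\{x,y\}$, and whichever of these wins, (ii) for the two families gives $D=O(\theta)$. The two affine functions differ by $2D$ at $\nu$. So they agree up to $O(\theta)$ on a fixed ball, and hence on $X$.
\end{proof}

\section{Elections in which every ballot is cast}\label{section:interior}

We call the setting of Theorem \ref{main} the \emph{balanced case}, and that of Theorem \ref{affine} the \emph{general case}. In the general case we have a form of the Pareto principle:
\begin{equation}\label{eq:pareto}
\text{if more than }1-\varepsilon\text{ of every class ranks }x\text{ above }y\text{ at }\mu,\text{ then }\mu\notin W_y .
\end{equation}
Indeed, in any nearby election those voters can slide $x$ and $y$ up until $x$ is first. This is a $y$-improvement, after which $y$ loses by NVP.

\begin{lem}\label{centre}
There is an interior point $\mu_0$ with $T(\mu_0)=C$, and there are affine Borda scores $s^n$ forming a local score at $\mu_0$. In the balanced case the handicaps are zero.
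\end{lem}

\begin{proof}
In the balanced case let $\mu_0$ be the uniform point.

In the general case fix $0<\eta<\varepsilon/k$. Given a probability vector $\xi$ on $C$, fill a ballot from the top by drawing candidates without replacement, with probabilities proportional to $\xi_x+\eta$. Let $\mu(\xi)$ be the interior point which has this distribution in every class. If $\xi_y=0$, take $x$ with $\xi_x\geq1/k$. The share ranking $y$ above $x$ is $\eta/(\xi_x+2\eta)<\varepsilon$, so $\mu(\xi)\notin W_y$ by (\ref{eq:pareto}). Thus the closed sets $\{\xi:\mu(\xi)\in W_x\}$ cover the simplex, and each face is covered by the sets belonging to its vertices. By the Knaster--Kuratowski--Mazurkiewicz lemma \cite{kkm}, such sets have a common point. This gives $\mu_0$.

Take the local score $\ell$ at $\mu_0$ from Lemma \ref{local}, and write $\ell_x(\mu)=\sum_{j,r}\mu_j(r)\sigma^j_x(r)$. Lemma \ref{linear} applies to each class, giving numbers $b^j_{xy}$ which depend only on the slopes of $\ell_x-\ell_y$. If $k\geq5$ they do not depend on $x$ and $y$. If $k=4$ then N holds, so permuting the candidates in $\ell$ gives another local score at $\mu_0$; by Lemma \ref{unique}, the $b^j_{xy}$ for fixed $j$ are then equal up to $O(\theta)$. In either case Lemma \ref{linear}(b) gives bounded $w^n$ and $h^n$ with
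\[
\ell_x-\ell_y=\sum_jw^n_j(B^j_x-B^j_y)+h^n_x-h^n_y+O(\theta).
\]
The slope along $u_x$ shows that $\sum_jw^n_j=1+O(\theta)$, and the slopes along $K_x$ show that $w^n_j\geq-O(\theta)$. So a change of $O(\theta)$ makes $w^n$ a vector of weights. In the balanced case every candidate wins within $O(\theta)$ of the uniform point, so $h^n_x-h^n_y=O(\theta)$ and we can take $h^n=0$.
\end{proof}

We pass to a subsequence on which $s^n$ converges to a score $s$, with weights $w$ and handicaps $h$. From now on, leaders are leaders for $s$. By (\ref{eq:tie}), all candidates are leaders at $\mu_0$.

Call a point of $X$ \emph{good} if it has a neighbourhood on which every winner has $s^n$-deficit $O(\theta)$, and \emph{bad} otherwise. The good points form an open set containing $\mu_0$. As $X$ is compact, (\ref{eq:goal}) will follow once we show that every point is good.

At a good point $\mu$, every member of $T(\mu)$ is a leader. If $\mu$ is also interior then the converse holds: a leader $x$ is the only leader at the good points $\mu+tu_x$ for small $t>0$, so these lie in $W_x$, and so does $\mu$. In particular $s^n$ restricts to a local score at every good interior point.

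\begin{lem}\label{threeleaders}
Every interior point with at least three leaders is good.
\end{lem}

\begin{proof}
Let $\mu$ be such a point, with set of leaders $S$, and let $\mu_t=(1-t)\mu_0+t\mu$. For $t>0$ the set of leaders at $\mu_t$ is $S$. Suppose that $\nu=\mu_{t_0}$ is the first bad point on this segment, so $t_0>0$. For $0<t<t_0$ we have $T(\mu_t)=S$. Hence $S\subseteq T(\nu)$, and Lemma \ref{local} gives a local score $\ell$ at $\nu$.

Fix $t<t_0$ close to $t_0$. Both $\ell$ and $s^n$, restricted to $S$, are local scores at $\mu_t$. By Lemma \ref{unique} their differences within $S$ agree up to $O(\theta)$. If $T(\nu)=S$, this shows that $\nu$ is good.

Otherwise take $z\in T(\nu)\setminus S$ and $x\in S$. Now $|T(\nu)|\geq4$, and we apply Lemma \ref{linear}(b) in each class, with a triple from $S$ and $w=w^n_j$. It shows that $\ell_x-\ell_z$ and $s^n_x-s^n_z$ differ by a constant, up to $O(\theta)$. Since $(\ell_x-\ell_z)(\nu)\to0$,
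\[
(\ell_x-\ell_z)(\mu_t)\to(t-t_0)(s_x-s_z)(\mu)<0 .
\]
But $x$ wins at elections tending to $\mu_t$, which contradicts (ii).
\end{proof}

\begin{lem}\label{spread}
For all $x,y$ we have $|h_x-h_y|<1$.
\end{lem}

\begin{proof}
Only the general case needs proof. The vector $b=\sum_jw_jB^j(\mu_0)$ lies in the permutohedron, the convex hull of $\R$ in $\mathbb{R}^C$, and $h_y-h_x=b_x-b_y$. Suppose this is at least $1$.

The edges of the permutohedron join ballots which differ by exchanging two adjacent candidates \cite[Example 0.10]{ziegler}. Along an edge, $\pi_{xy}$ changes by at most $1$ or moves between $-1$ and $1$, so it never passes from below $1$ to above $1$. The part of the permutohedron on which the $x$ coordinate exceeds the $y$ coordinate by at least $1$ therefore has only ballots as vertices. So $b$ is the mean of a distribution on ballots with $x$ above $y$.

Let $\mu$ have this distribution in every class. All candidates are leaders along the segment from $\mu_0$ to $\mu$. By Lemma \ref{threeleaders} its points other than $\mu$ lie in $W_y$, and hence so does $\mu$. This contradicts (\ref{eq:pareto}).
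\end{proof}

Call a ballot in the support of a point \emph{active} if it is cast in a class with $w_j>0$. By Lemma \ref{spread}, if $y$ is above $x$ on every active ballot then $s_y>s_x$.

To treat the remaining points we will lower two candidates together until a third catches up with them.

\begin{lem}\label{lowering}
For each pair $x,y$ there are a number $\tau\in(0,1)$ and a map $r\mapsto\underline r$ preserving $\pi_{xy}$ with the following properties. Let $\mu^t$ be the point reached from $\mu$ when, in every class, a share $t$ of the holders of each ballot $r$ switch to $\underline r$.
\begin{enumerate}[(a)]
\item If $F_n(\alpha)=\{y\}$ and $\beta$ is reached by some voters switching from $r$ to $\underline r$, then $x\notin F_n(\beta)$.
\item For every $\mu$, some third candidate $z$ has $s^n_z\geq(s^n_x+s^n_y)/2$ at $\mu^\tau$.
\item If $\mu$ has an active ballot which is not $xy$-extreme, then some third candidate $z$ has $s_z>(s_x+s_y)/2$ at $\mu^\tau$.
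\end{enumerate}
\end{lem}

\begin{proof}
In the balanced case, form $\underline r$ by sliding $x$ and $y$ down as far as possible, and let $\tau=2/3$. Then $\underline r\leq_x r$, so (a) follows from MM. If $|\pi_{xy}(r)|=d$, then $r(x)+r(y)\leq2(k-1)-d$ and $\underline r(x)+\underline r(y)=d$. At $\mu^\tau$, the original holders of $r$ therefore give $x$ and $y$ an average total of at most $(2(k-1)+d)/3$. This is at most $k-1$, and is smaller if $r$ is not extreme. The mean score of all candidates is $(k-1)/2$, so (b) and (c) follow.

In the general case, fix a third candidate $z$. Slide $x$ and $y$ down as far as possible, and then rearrange the third candidates so that $z$ is the highest of them. Now (a) follows from MIIA. We have $\underline r(z)\geq k-2$ and $\underline r(x)+\underline r(y)\leq k-1$. So in every class at $\mu^1$, the Borda score of $z$ exceeds the mean of those of $x$ and $y$ by at least $(k-3)/2\geq1$. By Lemma \ref{spread}, (b) and (c) hold for $\tau$ close to $1$.
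\end{proof}

\begin{defn}[Upsets]
Let $\U_{yx}$ be the set of $\mu\in X$ for which, along some subsequence, there are elections $\alpha_n\to\mu$ with
\[
y\in F_n(\alpha_n)\qquad\text{and}\qquad(s^n_x-s^n_y)(\alpha_n)/\theta_n\to\infty .
\]
We call the $\alpha_n$ \emph{witnesses}.
\end{defn}

A point is bad exactly when it lies in some $\U_{yx}$. Each $\U_{yx}$ is closed, by a diagonal argument, and
\[
W_y\cap\{s_x>s_y\}\ \subseteq\ \U_{yx}\ \subseteq\ W_y\cap\{s_x\geq s_y\}.
\]
We will use two further observations.

First, we may always take witnesses with $F_n(\alpha_n)=\{y\}$. By Lemma \ref{spread} some voter does not rank $y$ first; let that voter move $y$ up one place, and apply PR.

Second, suppose that $\mu\in W_y$ and $y$ is not a leader. Let a share $t$ of the holders of every ballot move $y$ to the top. The resulting points stay in $W_y$, and at $t=1$ the only leader is $y$. So there is a first $t<1$ at which $y$ is a leader. We call the resulting point the \emph{catch-up point} of $\mu$. Its support contains that of $\mu$. Since the sets $\U_{yx}$ are closed, it lies in $\U_{yx}$ for some $x$ which is also a leader there.

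\begin{lem}\label{interior}
Every interior point is good.
\end{lem}

\begin{proof}
Suppose not. Passing to a catch-up point if necessary, we find an interior $\mu\in\U_{yx}$ at which $x$ and $y$ are both leaders. By Lemma \ref{threeleaders} there are no other leaders. By Lemma \ref{lowering}(c) there is a first $t_0\in(0,\tau)$ at which $\mu^{t_0}$ has a third leader. This point is interior and has at least three leaders, so it is good. Hence for some $t<t_0$ the point $\mu^t$ is good, and its leaders are $x$ and $y$.

Lower the witnesses for $\mu$ to obtain elections $\beta_n\to\mu^t$. By Lemma \ref{lowering}(a), $x$ does not win at $\beta_n$. No third candidate wins, since none is a leader at the good point $\mu^t$. So $y$ wins. But $s^n_x-s^n_y$ has not changed, so $\mu^t\in\U_{yx}$, a contradiction.
\end{proof}

\section{Elections in which some ballots are missing}\label{section:boundary}

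We have no continuity assumption, so the boundary of $X$ needs its own argument. Suppose that there is a bad point, and let $\Sigma$ be maximal among the supports of bad points. Let $\Phi$ be the set of points with support exactly $\Sigma$. Then
\begin{equation}\label{eq:maximal}
\text{every bad point whose support contains }\Sigma\text{ lies in }\Phi .
\end{equation}
We say that $\Sigma$ is closed under some kind of change of ballot if this is true within every class. By Lemma \ref{interior}, some class misses some ballot. So by Lemma \ref{closedsets}, $\Sigma$ is closed upwards under $\leq_x$ for at most one $x$, and likewise downwards.

\begin{lem}\label{onlyleaders}
If $\mu\in\Phi\cap W_y$, then $y$ is a leader at $\mu$.
\end{lem}

\begin{proof}
Let $A_y$ be the set of points of $\Phi\cap W_y$ at which $y$ is not a leader, and suppose it is non-empty. A small $y$-improvement of a point of $A_y$ is still in $W_y$ with $y$ not a leader, so it is in $A_y$ by (\ref{eq:maximal}). Hence $\Sigma$ is closed upwards under $\leq_y$. It follows that $A_p$ is empty for every $p\neq y$.

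We claim that one candidate $x$ is the sole leader at every point of $A_y$. Suppose first that $x$ is the sole leader at some $\mu\in A_y$, and take witnesses $\alpha_n$ for $\mu\in\U_{yx}$ with $F_n(\alpha_n)=\{y\}$. If $\Sigma$ were not closed downwards under $\leq_x$, a small reversed $x$-improvement would lead to a point of larger support with sole leader $x$. That point is good, so $x$ wins at the correspondingly altered elections. Then $x\in F_n(\alpha_n)$ by MM, which is false. So $\Sigma$ is closed downwards under $\leq_x$, and at most one candidate is ever a sole leader in $A_y$.

Now suppose that a point of $A_y$ has several leaders, and let $p$ be any one of them. Some active ballot has $p$ above $y$. Let a very small share of its holders move $p$ to the bottom. This is a $y$-improvement, and it lowers the score of $p$ relative to every other candidate. So we remain in $A_y$, while $p$ ceases to be a leader and no new leader appears. Repeating, we reach a sole leader. Starting again and removing that candidate first, we reach a different sole leader. This is impossible, and the claim follows.

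Some active ballot in $\Sigma$ has $x$ above $y$. If it is $xy$-extreme, move $y$ up one place; the result is still in $\Sigma$. So $\Sigma$ has an active ballot which is not $xy$-extreme.

Let $\nu$ be the catch-up point of a point of $A_y$. By (\ref{eq:maximal}) it is a limit of points of $A_y$, so both $x$ and $y$ are leaders at $\nu$. By Lemma \ref{lowering}(c), a third candidate is strictly ahead of $x$ at $\nu^\tau$. The same is then true at $\mu^\tau$ for some $\mu\in A_y$ near $\nu$. Let $t_0\in(0,\tau)$ be the first value for which $x$ is not the sole leader at $\mu^{t_0}$.

For $t<t_0$, lower witnesses for $\mu\in\U_{yx}$ to elections tending to $\mu^t$. By Lemma \ref{lowering}(a), along a subsequence they are won by some $p\neq x$. Then $\mu^t\in W_p$ and $p$ is not a leader, so $\mu^t\in A_p$ by (\ref{eq:maximal}), and therefore $p=y$. Since $W_y$ is closed, $\mu^{t_0}\in W_y$. The positive difference $s_x-s_y$ has not changed, so $\mu^{t_0}\in A_y$ by (\ref{eq:maximal}). This contradicts the claim.
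\end{proof}

Call $\{x,y\}$ an \emph{upset pair} if $\U_{yx}$ or $\U_{xy}$ meets $\Phi$. There is at least one such pair. By Lemma \ref{onlyleaders}, both $x$ and $y$ are leaders at any point of $\U_{yx}\cap\Phi$.

\begin{lem}\label{switch}
If $\{x,y\}$ is an upset pair, then so is $\{x,z\}$ or $\{y,z\}$ for some third candidate $z$.
\end{lem}

\begin{proof}
Say $\U_{yx}$ meets $\Phi$. Take witnesses with $F_n(\alpha_n)=\{y\}$, and let $D_n=(s^n_x-s^n_y)(\alpha_n)$. Let voters switch from $r$ to $\underline r$ one at a time, until we reach an election within $O(\theta)$ of $\alpha_n^\tau$. Along this path $x$ never wins, and $s^n_x-s^n_y=D_n$.

If $y$ wins at the end of the path, then by Lemma \ref{lowering}(b) a third candidate $z$ is ahead of $y$ there by at least $D_n/2-O(\theta)$. Otherwise there are consecutive elections $\beta,\beta'$ with $y\in F_n(\beta)$ and a third candidate $z\in F_n(\beta')$. Then
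\[
(s^n_z-s^n_y)(\beta)+(s^n_x-s^n_z)(\beta')=D_n+O(\theta),
\]
so one of the two terms is at least $D_n/2-O(\theta)$.

Passing to a subsequence, we obtain a point of $\U_{yz}$ or of $\U_{zx}$. Every election on the path is coordinatewise at least $(1-\tau)\alpha_n-O(\theta)$. So the support of this point contains $\Sigma$, and it lies in $\Phi$ by (\ref{eq:maximal}).
\end{proof}

\begin{lem}\label{saturated}
Let $\{x,y\}$ be an upset pair, and suppose that some active ballot in $\Sigma$ has neither $x$ nor $y$ first. Then $\Sigma$ is closed under $xy$-lifts and their reverses.
\end{lem}

\begin{proof}
Say $\mu\in\U_{yx}\cap\Phi$. Let half of the holders of the given ballot slide $x$ and $y$ up one place. By MM the new point $\nu$ is in $\U_{yx}$, and so it is in $\Phi$. Both candidates have gained on every third candidate, so they are the only leaders at $\nu$. By Lemma \ref{onlyleaders}, no third candidate wins in a neighbourhood of $\nu$.

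Take witnesses for $\nu$ with $F_n(\alpha_n)=\{y\}$, and let a small fixed share of the holders of a ballot in $\Sigma$ make an $xy$-lift or a reversed $xy$-lift. After a lift, $y$ wins by MM. After a reversed lift, $x$ loses by MM, so again $y$ wins. Neither change affects $s^n_x-s^n_y$. The limit point is therefore bad, and by (\ref{eq:maximal}) the new ballot belongs to $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{affine}]
By Lemma \ref{switch} there are two upset pairs with exactly one candidate in common; name them $\{x,y\}$ and $\{x,z\}$. If $x$ were first on every active ballot in $\Sigma$, it would be the sole leader throughout $\Phi$. But $y$ is a leader at some point of $\Phi$. So some active ballot has another candidate first, and after exchanging the names $y$ and $z$ if necessary, that candidate is not $y$.

By Lemma \ref{saturated}, $\Sigma$ is closed under $xy$-lifts and their reverses. The ballot just found is not $xy$-extreme. So by Lemma \ref{connected}(a), $\Sigma$ has an active ballot on which a fourth candidate $q\notin\{x,y,z\}$ is first. Lemma \ref{saturated} now shows that $\Sigma$ is also closed under $xz$-lifts and their reverses. By Lemma \ref{connected}(b), $\Sigma$ contains every ballot in every class, which contradicts Lemma \ref{interior}.

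Hence every point of $X$ is good. This proves (\ref{eq:goal}), and with it both theorems.
\end{proof}

\section{Non-Borda rules under weaker hypotheses}\label{section:examples}

Throughout this section $m=1$. We first show that the error in Corollary \ref{anonymous} cannot be removed, even for large electorates.

\begin{ex}[A finite electorate]
Let $k\geq4$, and let there be $2a+1\geq7$ voters. Let $G$ be the multiset consisting of $2$, $k-2$, $a-1$ copies of $k-1$, and $a$ copies of $1-k$. Its sum is $1$.

Let $M_{xy}$ be the set of elections in which the gaps $\pi_{xy}$ form the multiset $G$, every ballot has $x$ or $y$ first, and $y$ has a higher Borda total than every third candidate. This set is non-empty: take the ballots $xzy\dots$, $x\dots yz$ and $yz\dots x$, with the unnamed candidates in opposite orders on the last two, and add $a-1$ pairs of mutually reversed $xy$-extreme ballots. Let $Q_{xy}$ be the set of elections in which the gaps $\pi_{xy}$ are obtained from $G$ by reducing one entry by $1$. Here $x$ and $y$ have equal totals.

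In all these elections a majority of ballots are $xy$-extreme, and most of those have $y$ first. So the sets $M_{xy}$ and $Q_{xy}$, over all ordered pairs, are disjoint. Let $F$ elect the Borda winners, except that $y$ is added on $M_{xy}$ and $x$ is removed on $Q_{xy}$. This rule is neutral, and on $M_{xy}$ it elects a candidate who is one point behind. To check MM and PR, let $p\in F(\alpha)$ and let $\beta\neq\alpha$ be a $p$-improvement.

Suppose that $p$ is a Borda winner at $\alpha$, and so at $\beta$. If $\beta\in Q_{py}$ then no gap $\pi_{py}$ has changed, so $\alpha\in Q_{py}$, which is false. Thus $p\in F(\beta)$. If $\beta$ is reached as in PR, then $p$ is the only Borda winner, and $\beta\in M_{py}$ would again force $\alpha\in Q_{py}$. Thus $F(\beta)=\{p\}$.

Suppose instead that $\alpha\in M_{xp}$. No ballot admits a non-trivial $xp$-lift, so $p$ gains on $x$. Hence $p$ is a Borda winner at $\beta$, strictly ahead of every third candidate. At least $a$ ballots still have $\pi_{px}=k-1$, so $\beta\notin Q_{px}\cup M_{px}$. Thus $p\in F(\beta)$. If $\beta$ is reached as in PR, then $p$ leads every third candidate by at least two points, and a tie with $x$ forces $\beta\in Q_{xp}$. Thus $F(\beta)=\{p\}$.
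\end{ex}

In the remaining examples the electorate is infinite, and the rule elects the candidates of highest score.

\begin{ex}[Three candidates]
Gendler \cite{gendler1} discovered that three candidates admit non-Borda SWFs, and the same phenomenon defeats Theorem \ref{main} for $k=3$. Let $\chi(r)=\pm1$ according to the cyclic order of $r$, and let $\bar\chi=\sum_r\mu(r)\chi(r)$. For a small $\eta>0$, give $x$ the score $\sum_r\mu(r)(1+\eta\bar\chi\chi(r))\,r(x)$.

This rule is neutral. For any pair, $\pi_{xy}$ determines $\chi$. So the difference between the scores of $x$ and $y$ is a function of the distribution of $\pi_{xy}$, and for small $\eta$ it strictly increases when gaps increase. Hence MM and PR hold. With shares $3/5$, $1/5$, $1/5$ on $xyz$, $yzx$, $yxz$, the Borda rule ties $x$ and $y$, while $x$ has strictly the highest score. So $x$ wins nearby elections which $y$ wins under Borda.
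\end{ex}

\begin{ex}[Balance with four candidates]
For $k=4$, N cannot be replaced by B. Split the candidates into two pairs, one of which is $\{x,y\}$. On each ballot let consecutive candidates differ by $1+\eta$ points if they form one of these pairs, and by $1$ point otherwise.

For any two candidates, the difference in points is determined by their gap unless the ballot is extreme for them, and it is within $3\eta$ of that gap. So MM and PR hold for small $\eta>0$. Reversing a ballot negates all differences, so all candidates tie at the uniform point and B holds. With shares $2/3$ on $xyzq$ and $1/3$ on $yzxq$, the Borda rule ties $x$ and $y$, while $x$ has strictly the highest score. As before, the rule is not Borda.
\end{ex}

\begin{ex}[Polarised elections]
Finally, Theorem \ref{affine} fails without MIIA, and fails with MIIA when $k=4$. Let $s$ have handicap $3/4$ for $x$ and $y$, and $0$ for the others. Let $\mu^*$ be uniform on the $xy$-extreme ballots. Let $d(\mu)$ be the $\ell^1$ distance between $\mu$ and $\mu^*$ on those ballots, and put $\psi=\max(0,\delta-d)/4$. For small $\delta>0$, both $x$ and $y$ are strictly ahead of every third candidate wherever $\psi>0$.

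Add $\psi$ to the score of $x$. This affects only the comparison between $x$ and $y$. In an $x$-improvement or a $y$-improvement, a voter who enters or leaves an extreme ballot changes $\pi_{xy}$ by at least $1$, which outweighs that voter's effect on $\psi$. So MM and PR hold, as does NVP for small $\varepsilon$.

When $x$ and $y$ take the top two places on every ballot, the rule chooses between them by majority. Any affine Borda score describing it would therefore have $h_x=h_y$. But near $\mu^*$ there are elections which $x$ wins although $y$ has the higher Borda score.

When $k=4$ we may instead let $d$ be the distance from $(1/2,1/2)$ of the shares with $\pi_{xy}=3$ and $\pi_{xy}=-3$. Where $d$ is small, $s_x$ and $s_y$ are close to $9/4$, while the other scores are at most slightly above $2$, so the same argument applies. Now $\psi$ depends only on the gaps $\pi_{xy}$, and the rule satisfies MIIA as well.
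\end{ex}

\begin{thebibliography}{99}

\bibitem{arrow} K. J. Arrow. \emph{Social Choice and Individual Values}. Wiley, 1951.

\bibitem{bn} G. Barokas and S. Nitzan. Borda rule and Arrow's independence condition in finite societies. \emph{Games and Economic Behavior} 152 (2025), 175--180.

\bibitem{denicolo} V. Denicol\`o. Independent social choice correspondences are dictatorial. \emph{Economics Letters} 19 (1985), 9--12.

\bibitem{gendler1} G. Gendler. Non-Borda elections under relaxed IIA conditions. arXiv:2408.12661, 2024.

\bibitem{gendler2} G. Gendler. Good election rules with more than three candidates are Borda. arXiv:2411.19407, 2024.

\bibitem{hansson} B. Hansson. Voting and group decision functions. \emph{Synthese} 20 (1969), 526--537.

\bibitem{hyers} D. H. Hyers. On the stability of the linear functional equation. \emph{Proceedings of the National Academy of Sciences} 27 (1941), 222--224.

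\bibitem{kkm} B. Knaster, C. Kuratowski and S. Mazurkiewicz. Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe. \emph{Fundamenta Mathematicae} 14 (1929), 132--137.

\bibitem{lmn} R. Lavi, A. Mu'alem and N. Nisan. Two simplified proofs for Roberts' theorem. \emph{Social Choice and Welfare} 32 (2009), 407--423.

\bibitem{maskin99} E. Maskin. Nash equilibrium and welfare optimality. \emph{Review of Economic Studies} 66 (1999), 23--38.

\bibitem{maskin} E. Maskin. Borda's rule and Arrow's independence condition. \emph{Journal of Political Economy} 133 (2025), 385--420.

\bibitem{mishrasen} D. Mishra and A. Sen. Roberts' theorem with neutrality: a social welfare ordering approach. \emph{Games and Economic Behavior} 75 (2012), 283--298.

\bibitem{ms} E. Muller and M. A. Satterthwaite. The equivalence of strong positive association and strategy-proofness. \emph{Journal of Economic Theory} 14 (1977), 412--418.

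\bibitem{roberts} K. Roberts. The characterization of implementable choice rules. In J.-J. Laffont (ed.), \emph{Aggregation and Revelation of Preferences}, North-Holland, 1979.

\bibitem{young} H. P. Young. An axiomatization of Borda's rule. \emph{Journal of Economic Theory} 9 (1974), 43--52.

\bibitem{ziegler} G. M. Ziegler. \emph{Lectures on Polytopes}. Springer, 1995.

\end{thebibliography}

\end{document}
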